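\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate, mathrsfs}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathscr P}
\newcommand{\Lev}{\mathcal L}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}


\begin{document}

\title[Pseudoconvex infinitesimally homogeneous manifolds]
{The holomorphic reduction of pseudoconvex infinitesimally homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

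\begin{abstract}
Let $X$ be a connected complex manifold that has a plurisubharmonic exhaustion and whose tangent bundle is generated by global holomorphic vector fields.
We show that there is a holomorphic submersion of $X$ onto a Stein manifold whose fibers are connected and carry only constant holomorphic functions.
This extends Gilligan's theorem on homogeneous manifolds of complex Lie groups to all pseudoconvex domains spread over them and to homogeneous manifolds of real Lie groups.
For complex groups we also obtain a converse, in the form of a necessary and sufficient condition for $G/H$ to be pseudoconvex.
\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are connected complex manifolds $X$ that are \textbf{infinitesimally homogeneous}, i.e., whose global holomorphic vector fields span every tangent space.
Examples are the quotients $G/H$ of complex Lie groups, the complex manifolds on which a real Lie group acts transitively by biholomorphisms, and all domains spread over either of these.
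We call $X$ \textbf{pseudoconvex} if there is a plurisubharmonic (psh) function $u$ on $X$, not necessarily continuous, all of whose sublevel sets $\{u<c\}$ are relatively compact.
The \textbf{holomorphic reduction} of $X$ is the quotient obtained by identifying points that $\Oo(X)$ does not separate.
For a general complex manifold it need not even be a complex space.

\medskip
Hirschowitz \cite{Hir75} proved that a pseudoconvex, infinitesimally homogeneous manifold is Stein unless some holomorphic vector field has a non-constant entire integral curve with relatively compact image.
Such curves were later shown to fill out a foliation with relatively compact leaves, by Kim, Levenberg and Yamaguchi \cite{KLY} and by Gilligan, Miebach and Oeljeklaus \cite{GMO13} for domains over $G/H$, and by Sibony \cite{Sib18} in the infinitesimally homogeneous setting.
For a domain over $G/H$, compactness of the leaves is equivalent to holomorphic convexity \cite[Theorem 4.1]{GMO13}.

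\medskip
To our knowledge, the general description of the holomorphic reduction when the leaves are not compact has been confined to the case where $X$ is the whole manifold $G/H$ and $G$ is complex.
There the reduction is a homogeneous fibration $G/H\to G/J$.
Gilligan \cite[Theorem 1.1]{Gil26} has recently shown that the existence of a continuous psh exhaustion forces $G/J$ to be Stein and $\Oo(J/H)=\C$; solvable and reductive groups had been treated in \cite{GMO13}.
His proof is an induction that rests on the structure theory of $G$.
Our main result says that no group is needed.

\begin{thm}\label{main}
Let $X$ be a connected, pseudoconvex, infinitesimally homogeneous complex manifold.
Then there is a surjective holomorphic submersion $\pi:X\to Y$ onto a Stein manifold such that every fiber $Z$ is connected and satisfies $\Oo(Z)=\C$.
In particular $\Oo(X)=\pi^*\Oo(Y)$, and $\pi$ is the holomorphic reduction of $X$.

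Moreover, $\pi$ is a $\mathcal C^\infty$ fiber bundle whose fiber is the product of a compact manifold and some $\R^k$, and $X$ is holomorphically convex if and only if $k=0$.
\end{thm}

It does not suffice that the vector fields span the tangent spaces outside a smooth divisor (Example \ref{exgeneric}).
A relatively compact, locally Stein domain in $G/H$, with $G$ complex, is pseudoconvex by \cite[Th\'eor\`eme 2.1]{Hir74}; see also \cite[Theorem 2.4]{GMO13}.
Hence we obtain the following answer to the Levi problem.

\begin{cor}
The conclusions of Theorem \ref{main} hold for every connected, locally Stein open subset of a compact homogeneous complex manifold.
\end{cor}

If a group does act transitively, then $\pi$ is locally trivial in the holomorphic sense, even when the group is real.

\begin{thm}\label{real}
Suppose a real Lie group acts transitively by biholomorphisms on the connected pseudoconvex manifold $X$.
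Then $\pi:X\to Y$ is an equivariant holomorphic fiber bundle, and its fiber is homogeneous under a complex Lie group.
\end{thm}

The conclusion of Gilligan's theorem does not imply that $G/H$ is pseudoconvex, even if $J/H$ is pseudoconvex (Example \ref{exunit}).
Our last theorem identifies what is missing.
Lie algebras are denoted by the corresponding Gothic letters.

\begin{thm}\label{crit}
Let $H$ be a closed complex subgroup of a connected complex Lie group $G$.
Then $G/H$ is pseudoconvex if and only if there are closed subgroups $H\subset L\subset J$ of $G$, with $L$ real and $J$ complex, such that
\begin{enumerate}[\rm(a)]
\item $L/H$ is compact;
\item $\mf j=\mf l+i\mf l$, and $J/L$ is connected and simply connected;
\item $G/J$ is Stein;
\item for every $\gamma\in L$, all eigenvalues of $\Ad(\gamma)$ on $\mf l/(\mf l\cap i\mf l)$ have modulus one.
\end{enumerate}
If $G/H$ is pseudoconvex, one can choose these groups so that $G/H\to G/J$ is the holomorphic reduction, $L/H$ is the closure of a leaf of the foliation mentioned above, and $J/L\cong\R^k$.
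\end{thm}

This reduces the question of which $G/H$ are pseudoconvex to the question of which are Stein; the latter is not addressed here.
The model for (d) is a theorem of Loeb \cite{Loe85}.
For a closed connected real form $G_\R$ of a complex group $G$ with simply connected radical, he showed that there is an invariant strictly psh function on $G$ that exhausts $G/G_\R$ exactly when $\ad\mf g_\R$ has purely imaginary spectrum.

\medskip
Section 2 contains the preparatory material.
Theorem \ref{main} is proved in Section 3, independently of \cite{Gil26}.
Theorems \ref{real} and \ref{crit} are proved in Section 4, and the two examples are given in Section 5.

\section{Technical Preliminaries}

In \S\S\ref{smoothing}--\ref{density} the manifold $X$ is as in Theorem \ref{main}.
We identify the holomorphic tangent bundle with the real one, on which $i$ acts by the complex structure.
The Levi form of a smooth function $\varphi$ is written $\Lev\varphi$.
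We denote by $\mf v$ the complex Lie algebra of holomorphic vector fields on $X$, by $e^{t\xi}$, $t\in\C$, the local flow of $\xi\in\mf v$, and by $\Pp$ the cone of smooth psh functions on $X$.

\subsection{Smoothing by local flows}\label{smoothing}

Given an open set $\Omega\Subset X$, choose $\xi_1,\dots,\xi_\nu\in\mf v$ that span $TX$ over $\overline\Omega$ and put
\[
   s_t:=e^{t_1\xi_1}\circ\dots\circ e^{t_\nu\xi_\nu}.
\]
For small $t\in\C^\nu$ this map is defined and injective on $\Omega$, and $t\mapsto s_t(x)$ is a holomorphic submersion near $0$ for every $x\in\overline\Omega$.
Let $\chi\ge0$ be a smooth radial function on $\C^\nu$ with integral one and small support.
The \emph{regularization} on $\Omega$ of a locally bounded Borel function $u$ is
\[
   x\;\mapsto\;\int u(s_t(x))\,\chi(t)\,dt .
\]
It is smooth, since locally in $t$ one can use $s_t(x)$ as part of the variables of integration.
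If $u$ is psh, then its regularization is psh, and it is $\ge u$ by the sub-mean value inequality in $t$.

\medskip
We write $\max^*$ for a regularized maximum: a smooth convex function on $\R^2$, non-decreasing in each variable, with $\max^*\ge\max$ and with equality when the arguments differ by at least $1$.
The next lemma fails for general complex manifolds, even for continuous exhaustions \cite{CX26}.

\begin{lemma}\label{smooth}
The cone $\Pp$ contains an exhaustion function.
\end{lemma}

\begin{proof}
Let $u$ be a psh exhaustion; we may assume $u\ge0$.
Being upper semicontinuous, $u$ is bounded on compact sets.
So we can choose $c_j\uparrow\infty$ such that the open sets $\Omega_j:=\{u<c_j\}$ satisfy $u<c_{j+1}-2$ on $\overline\Omega_j$.
Regularization gives smooth psh functions $v_j\ge u$ near $\overline\Omega_{j+3}$ with $v_j<c_{j+1}-2$ on $\Omega_j$.
Then $w_j:=v_j-c_{j+1}+1$ is $<-1$ on $\Omega_j$ and $\ge1$ outside $\Omega_{j+1}$.

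Put $\varphi_1:=v_1$.
Given a smooth psh function $\varphi_j\ge u$ near $\overline\Omega_{j+2}$, define $\varphi_{j+1}$ near $\overline\Omega_{j+3}$ to be $\max^*(\varphi_j,aw_j)$ on $\Omega_{j+2}$ and $aw_j$ outside $\overline\Omega_{j+1}$.
If the constant $a$ is large, the two definitions agree on the overlap, $\varphi_{j+1}\ge u$, and $\varphi_{j+1}=\varphi_j$ on $\Omega_j$.
The limit of the $\varphi_j$ lies in $\Pp$ and is $\ge u$.
\end{proof}

Fix an exhaustion $\rho\in\Pp$.
The following gluing argument is due to Hirschowitz \cite[Proposition 1.6]{Hir75}.

\begin{lemma}\label{extend}
Let $K\subset X$ be compact and $\xi\in\mf v$.
For all sufficiently small $t\in\C$ and all $\varphi\in\Pp$, the function $\varphi\circ e^{t\xi}$ agrees near $K$ with an element of $\Pp$.
\end{lemma}

\begin{proof}
Choose $c>\max_K\rho$ and let $t$ be so small that $e^{t\xi}$ is defined near $\{\rho\le c+2\}$.
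For large $a$, the function $\max^*(\varphi\circ e^{t\xi},a(\rho-c-1))$ equals $\varphi\circ e^{t\xi}$ on $\{\rho\le c\}$ and $a(\rho-c-1)$ near $\{\rho=c+2\}$.
Extend it to $X$ by the latter expression.
\end{proof}

\subsection{Three invariant foliations}

For $x\in X$ put
\begin{align*}
   E_x&:=\{v\in T_xX : d\varphi(v)=0\text{ for all }\varphi\in\Pp\},\\
   N_x&:=\{v\in T_xX : \Lev\varphi(v)=0\text{ for all }\varphi\in\Pp\},\qquad F_x:=E_x+iE_x .
\end{align*}
The space $E_x$ is real, while $N_x$ and $F_x$ are complex.
Lemma \ref{extend}, applied to $t$ and $-t$, shows that $E$, $N$ and $F$ are invariant under all local flows $e^{t\xi}$.
The points $s_t(x)$ fill a neighbourhood of $x$, and $s_t$ depends holomorphically on $t$.
Hence $E$ is a smooth real subbundle of $TX$, and $N$ and $F$ are holomorphic subbundles.

\begin{proposition}\label{leaves}
\begin{enumerate}[\rm(1)]
\item The bundle $E$ is integrable, and its leaf $L_x$ through any point $x$ is compact.
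\item If $\xi\in\mf v$ is tangent to $L_x$ at one point, then it is tangent to $L_x$ at every point.
\item The leaf space $M$ of $E$ is a Hausdorff manifold, the quotient map $q:X\to M$ is a proper submersion, and every $\xi\in\mf v$ projects to a vector field on $M$.
\item One has $N=E\cap iE$, and $N$ and $F$ are integrable.
\item The exhaustion $\rho\in\Pp$ can be chosen so that the kernel of $\Lev\rho$ is exactly $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $m$ be the corank of $E$.
Near any point there are $\varphi_1,\dots,\varphi_m\in\Pp$ whose differentials form a frame of the annihilator of $E$.
So $E$ is integrable, its plaques are the local level sets of $(\varphi_1,\dots,\varphi_m)$, and all $\varphi\in\Pp$ are constant on its leaves.
It follows that the set
\[
   \{x' : \varphi(x')=\varphi(x)\text{ for all }\varphi\in\Pp\}
\]
is a closed submanifold whose components are leaves.
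It is compact because $\rho\in\Pp$.

\medskip\noindent
(2) Let $\varphi\in\Pp$.
By Lemma \ref{extend}, $\varphi\circ e^{t\xi}$ is constant on $L_x$ for small real $t$.
Differentiating at $t=0$, we find that $d\varphi(\xi)$ is constant on $L_x$.
This gives (2).

\medskip\noindent
(3) Choose $\eta_1,\dots,\eta_m\in\mf v$ whose values at $x$ form a real basis of a complement of $E_x$.
By (2) they have this property at every point of $L_x$.
Therefore $(t,l)\mapsto e^{t_1\eta_1}\cdots e^{t_m\eta_m}(l)$ is a diffeomorphism of $B\times L_x$ onto a neighbourhood of $L_x$, where $B$ is a small ball in $\R^m$.
By invariance it maps each $\{t\}\times L_x$ onto a leaf.
These product neighbourhoods can be taken arbitrarily small, so $M$ is a Hausdorff manifold and $q$ is a proper submersion.
The functions in $\Pp$ descend to $M$ and their differentials span $T^*M$.
Since $d\varphi(\xi)$ is constant on the leaves, $\xi$ projects to $M$.

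\medskip\noindent
(4) The identity $\Lev(e^\varphi)=e^\varphi(\Lev\varphi+|\partial\varphi|^2)$ gives $N\subset E\cap iE$.
Conversely, let $v\in E_x\cap iE_x$ and choose $\xi\in\mf v$ with $\xi(x)=v$.
By (2), both $\xi$ and $i\xi$ are tangent to $L_x$, so the holomorphic curve $t\mapsto e^{t\xi}(x)$ lies in $L_x$.
Every $\varphi\in\Pp$ is constant on this curve, and hence $v\in N_x$.

By (2), $\mf l_x:=\{\xi\in\mf v:\xi(x)\in E_x\}$ is a real Lie subalgebra of $\mf v$.
Let $D$ be $N$ or $F$.
The fields whose value at $x$ lies in $D_x$ form the subalgebra $\mf l_x\cap i\mf l_x$ or $\mf l_x+i\mf l_x$, respectively.
If $\xi,\eta$ are two such fields and $\alpha$ is a local holomorphic $1$-form annihilating $D$, then
\[
   d\alpha(\xi,\eta)=({\rm Lie}_\xi\alpha)(\eta)-({\rm Lie}_\eta\alpha)(\xi)+\alpha([\xi,\eta]).
\]
The Lie derivatives of $\alpha$ annihilate $D$, by invariance.
So all three terms vanish at $x$, and $D$ is integrable by the theorem of Frobenius.

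\medskip\noindent
(5) For each $x$, some finite sum $\varphi$ of elements of $\Pp$ has Levi kernel $N_x$ at $x$.
Since $N$ has constant rank, the kernel is $N$ on a neighbourhood of $x$.
Choose countably many such functions $\varphi_j$ whose neighbourhoods cover $X$, and add $\sum\varepsilon_je^{\varphi_j}$ to $\rho$, where the $\varepsilon_j>0$ are so small that the series converges in $\mathcal C^\infty(X)$.
\end{proof}

From now on $\rho$ is chosen as in (5).
The proof of (4) shows that each $v\in N_x$ is tangent to an integral curve that lies in the compact set $L_x$ and is therefore defined on all of $\C$.
Conversely, psh functions are constant on relatively compact entire curves.
Thus $N$ defines the foliation of \cite{GMO13,Sib18}, which is called the \textbf{Levi foliation} in \cite{Gil26}.

\subsection{Density of the leaves}\label{density}

The picture that emerges is the one familiar from Molino's theory of transversally parallelizable foliations \cite{Mol88}.

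\begin{lemma}\label{dense}
The leaf of $N$ through $x$ is dense in $L_x$.
\end{lemma}

\begin{proof}
The closure $K$ of this leaf is a compact union of leaves of $N$.
Suppose $x'\in L_x\setminus K$, and choose the maps $s_t$ for a neighbourhood $\Omega\Subset X$ of $L_x$.
For small $t$ the set $s_t(K)$ is compact and is locally a union of plaques of $N$, so it is again a union of leaves.
If $\delta$ is small, then $U:=\bigcup_{|t|<\delta}s_t(K)$ is an open union of leaves with $K\subset U\Subset\Omega\setminus\{x'\}$.
Regularizing its characteristic function, we get a smooth function $b$ with compact support such that $b=1$ on $K$, $b(x')=0$, and $db$ vanishes on $N$.

For a local holomorphic section $\zeta$ of $N$ we have $\partial b(\zeta)=0$.
Applying $\bar\partial$ to this equation shows that $N$ lies in the kernel of the Hermitian form $\Lev b$.
Since $\Lev\rho$ is positive definite on $TX/N$ and $b$ has compact support, $b+a\rho\in\Pp$ for large $a$.
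Then $b$ is constant on $L_x$, which is a contradiction.
\end{proof}

\subsection{Foliations with a leafwise minimum}

The leaves in the next lemma are not assumed to be closed.

\begin{lemma}\label{morse}
Let $M$ be a manifold with a smooth foliation of dimension $k$, and let $r$ be a smooth exhaustion of $M$.
Suppose that the restriction of $r$ to each leaf has positive definite Hessian at each of its critical points.
Then the set $S$ of these leafwise critical points is a closed submanifold of codimension $k$ transversal to the leaves.
Every leaf meets $S$ in exactly one point, at which $r$ attains its minimum on that leaf.
The resulting map $p:M\to S$ is a smooth fiber bundle with fiber $\R^k$.
\end{lemma}

\begin{proof}
Clearly $S$ is closed.
By the Morse lemma with parameters, each point of $S$ has a foliation chart $W\times B$, with $B\subset\R^k$ a ball about $0$ and with plaques $\{w\}\times B$, in which
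\[
   r(w,z)=r(w,0)+|z|^2 .
\]
In this chart $S=W\times\{0\}$, which proves the first assertion.

\medskip
Choose a Riemannian metric on $M$, and let $\theta_t$ be the flow of the negative leafwise gradient $V$ of $r$.
Each forward orbit stays in a sublevel set of $r$.
Hence it exists for all $t\ge0$, and $\int_0^\infty|V|^2dt<\infty$ along it.
It therefore has a limit point in $S$, and so it enters one of the above charts.
From then on it remains in one plaque, $|z|$ decreases, and the orbit converges to the center of the plaque.

Thus $p(x):=\lim_{t\to\infty}\theta_t(x)$ exists, lies in the leaf of $x$, and satisfies $r(p(x))\le r(x)$.
Near any given point, $p$ is the composition of some $\theta_T$ with the projection $W\times B\to W$.
So $p$ is a smooth submersion that is locally constant along the leaves, and hence constant on them.
As $p$ is the identity on $S$, each leaf meets $S$ exactly once, and the leaves are the fibers of $p$.
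In particular they are closed.

\medskip
It remains to trivialize $p$ over $W$.
The function $h:=r-r\circ p\ge0$ is proper on each leaf and has no leafwise critical points outside $S$.
A partition of unity gives a vector field on $p^{-1}(W)$ that is tangent to the leaves, sends $h$ to $2h$, and equals $\sum z_j\,\partial/\partial z_j$ on $W\times\frac12B$.
Its flow $\vartheta_t$ multiplies $h$ by $e^{2t}$.
Hence it is complete, and every backward orbit enters $W\times\frac12B$.
The point $\vartheta_t(w,e^{-t}z)$ is independent of $t$ for $t$ large, and this defines a fiber preserving diffeomorphism $W\times\R^k\to p^{-1}(W)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The plan of the proof}

We have the foliations $N\subset E\subset F$, and we show that the leaves of $F$ are the fibers of the holomorphic reduction.
The difficulty is to prove that they are closed and have a Hausdorff leaf space.
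For this we observe that, transversally to $E$, the function $\rho$ has only non-degenerate minima on the leaves of $F$.
Lemma \ref{morse} then identifies the leaf space with the set of these minima.
Finally, the minimum value of $\rho$ is a strictly psh exhaustion of the leaf space.
This last step is a form of the minimum principle of Kiselman \cite{Kis78} and Loeb \cite{Loe85}.
Its treatment by means of the critical set is modelled on K\"ahler reduction, for which see Heinzner \cite{Hei98}.

\subsection{The details}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k:=\operatorname{rank}_\R F-\operatorname{rank}_\R E$.
Since $N=E\cap iE$ and $F=E+iE$, we have
\begin{equation}\label{ranks}
   \operatorname{rank}_\C F=\operatorname{rank}_\C N+k .
\end{equation}
The bundle $F$ is integrable and contains $E$, and the fibers of $q$ are connected.
Hence $F$ descends to a $k$-dimensional foliation $\overline F$ of $M$, and the leaves of $F$ are the preimages of those of $\overline F$.
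Also $\rho=r\circ q$ for a smooth exhaustion $r$ of $M$.

\medskip\noindent
\emph{Step 1: The leafwise critical points of $r$ are non-degenerate minima.}
Suppose $dr$ vanishes on $\overline F_{q(x)}$.
A non-zero vector in $\overline F_{q(x)}$ has the form $dq(iv)$ with $v\in E_x$ and $iv\notin E_x$, so that $v\notin N_x$.
Choose $\xi\in\mf v$ with $\xi(x)=v$.
Since $F$ is invariant under the flow of $\xi$, the holomorphic curve $t\mapsto e^{t\xi}(x)$ lies in the leaf of $F$ through $x$.
Put
\[
   f(\sigma,\tau):=\rho\bigl(e^{(\sigma+i\tau)\xi}(x)\bigr).
\]
By Proposition \ref{leaves}(2) the real integral curve of $\xi$ through $x$ lies in $L_x$, so $f(\sigma,0)$ is constant.
Therefore
\[
   f_{\tau\tau}(0,0)=\Delta f(0,0)=4\,\Lev\rho(v)>0 .
\]
The left side is the Hessian of $r$ along the leaf, evaluated on $dq(iv)$.

\medskip\noindent
\emph{Step 2: The fibration.}
Lemma \ref{morse} now gives $p:M\to S$.
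Put $Y:=S$ and $\pi:=p\circ q$.
This is a surjective submersion whose fibers are the leaves of the holomorphic foliation $F$.
Small holomorphic transversals to $F$ map diffeomorphically onto open subsets of $Y$.
The fibers being connected, two such charts differ locally by a holonomy map of $F$, which is biholomorphic.
So $Y$ is a complex manifold and $\pi$ is holomorphic.

Over a small ball $W\subset Y$ the set $p^{-1}(W)\cong W\times\R^k$ is contractible, so the proper submersion $q$ is trivial over it.
Thus $\pi$ is a smooth fiber bundle with fiber $L_x\times\R^k$.

\medskip\noindent
\emph{Step 3: The base is Stein.}
The function $\mu:=r|_S$ is a smooth exhaustion of $Y$.
The function $h:=\rho-\mu\circ\pi$ is non-negative and vanishes on $C:=q^{-1}(S)$.
This is a submanifold of real codimension $k$ that meets every fiber of $\pi$, and $T_xC\cap F_x=E_x$ for $x\in C$.

Fix $x\in C$ and put $T':=T_xC\cap iT_xC$.
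Then $\dim_\C T'\ge\dim_\C X-k$ and $T'\cap F_x=E_x\cap iE_x=N_x$.
By (\ref{ranks}), $d\pi$ maps $T'$ onto $T_{\pi(x)}Y$.
Now $x$ is a critical point of $h$, and for $v\in T'$ the Hessian of $h$ vanishes on both $v$ and $iv$, because these vectors are tangent to $C$.
Hence $\Lev h(v)=0$, i.e.,
\[
   \Lev\mu(d\pi(v))=\Lev\rho(v)\qquad(v\in T').
\]
If $d\pi(v)\ne0$, then $v\notin N_x$ and the right side is positive.
So $\mu$ is a strictly psh exhaustion, and $Y$ is Stein by Grauert's theorem \cite{Gra58}.

\medskip\noindent
\emph{Step 4: Functions on the fibers.}
Let $Z$ be a fiber and $f\in\Oo(Z)$.
Every vector of $N|_Z$ is tangent to an entire curve contained in some compact leaf $L_x\subset Z$.
By Liouville's theorem $df$ vanishes on $N|_Z$.
By Lemma \ref{dense}, $f$ is then constant on $L_x$.
But $L_x$ is a generic submanifold of the connected manifold $Z$, meaning that $TL_x+iTL_x=TZ|_{L_x}$.
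Such a submanifold is a set of uniqueness for holomorphic functions, so $f$ is constant.

Since $\pi$ is a surjective submersion, it follows that $\Oo(X)=\pi^*\Oo(Y)$.
If $k=0$, then $\pi$ is proper and $X$ is holomorphically convex.
If $k>0$, the holomorphically convex hull of a point is a non-compact fiber.
\end{proof}

\section{Transitive group actions}

The bundles $N$, $E$ and $F$ are preserved by every automorphism of $X$.
Hence the maps $q$ and $\pi$ are equivariant for any group acting by biholomorphisms.

\subsection{Real Lie groups}

\begin{proof}[Proof of Theorem \ref{real}]
Let $G$ be the group.
Its fundamental vector fields are holomorphic, so Theorem \ref{main} applies.
We make three observations about a field $\xi\in\mf v$.

\medskip
First, $\xi$ projects to $Y$.
Indeed, $Y$ is Stein, and $\xi(f\circ\pi)$ is constant on the fibers for each $f\in\Oo(Y)$.

\medskip
Second, if $\xi(x)=0$, then $\xi$ takes values in $N$ along the whole fiber $Z$ through $x$.
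By Proposition \ref{leaves}(2), applied to $\xi$ and $i\xi$, this is true along $L_x$.
The holomorphic section of $(TX/N)|_Z$ defined by $\xi$ thus vanishes on a generic submanifold, and so it vanishes on $Z$.

\medskip
Third, if the real integral curve $x(t)$ of $\xi$ starting at $x\in Z$ exists on an interval $I$, then so does the one starting at any $z\in Z$.
To see this, write $x(t)=g(t)x$ with a smooth path $g(t)$ in $G$, $g(0)=e$.
Let $\eta_t$ be the fundamental field with $\frac{d}{dt}g(t)x'=\eta_t(g(t)x')$ for all $x'\in X$.
Then $\xi-\eta_t$ vanishes at $x(t)$, so it takes values in $N\subset E$ along the fiber $g(t)Z$.
Hence $t\mapsto q(g(t)z)$, $t\in I$, is an integral curve of the projection of $\xi$ to $M$.
Since $q$ is proper, it lifts to an integral curve of $\xi$ through $z$ defined on all of $I$.

\medskip
It follows that a map $e^{t\xi}$, $t\in\C$, which is defined at one point of a fiber is defined on that fiber and maps it biholomorphically onto another fiber.
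Choose $\xi_1,\dots,\xi_d\in\mf v$ that project to a basis of $T_yY$, and put $Z:=\pi^{-1}(y)$.
For a small polydisc $B\subset\C^d$, the map $(t,z)\mapsto e^{t_1\xi_1}\cdots e^{t_d\xi_d}(z)$ is a holomorphic bijection of $B\times Z$ onto the preimage of a neighbourhood of $y$.
This is the required trivialization.

\medskip
The complex span of the fundamental fields is a finite dimensional Lie algebra.
Its elements whose projections vanish at $y$ form a complex subalgebra that spans $TZ$.
By the third observation each of them has a uniform time of existence on $Z$, and so is complete there.
By Palais' theorem \cite{Pal57}, a finite dimensional Lie algebra of complete vector fields integrates to a Lie group action.
Here the group is complex, the action is holomorphic, and all orbits are open.
So the action on $Z$ is transitive.
\end{proof}

\subsection{Necessity of the conditions in Theorem \ref{crit}}\label{necessity}

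Let $X=G/H$ be pseudoconvex, with $G$ complex, and let $x_0$ be the base point.
By equivariance $M=G/L$ and $Y=G/J$ for closed subgroups $H\subset L\subset J$.
Here $L/H=L_{x_0}$ and $J/L\cong\R^k$.
The algebras $\mf a:=\mf l\cap i\mf l$, $\mf l$ and $\mf j$ are the preimages of $N_{x_0}$, $E_{x_0}$ and $F_{x_0}$ under the surjection $\mf g\to T_{x_0}X$, so $\mf j=\mf l+i\mf l$.
Together with Theorem \ref{main} and Lemma \ref{dense}, this gives (a), (b), (c) and the last assertion of Theorem \ref{crit}.

\medskip
We prove (d) by a convexity argument of the kind that Demailly \cite{Dem78}, following Lelong, applied to the Serre problem.
Let $u$ be the lift of $\rho$ to $G$.
It is right $L$-invariant, and its Levi kernel is the left invariant distribution defined by $\mf a$.
Note that $\mf a$ is an ideal of $\mf j$ whose connected subgroup lies in $L$.
Hence $u(g\exp(wv))$, for $w\in\C$ and $v\in\mf l$, depends only on the class of $v$ in $\mf l/\mf a$.
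It is also independent of $\operatorname{Re}w$, and for $v\notin\mf a$ it is strictly convex in $\operatorname{Im}w$.

\medskip
Suppose (d) fails for $\gamma\in L$.
After replacing $\gamma$ by $\gamma^{-1}$ if necessary, there is an invariant line or plane in $\mf l/\mf a$, with a Euclidean norm, on which $\Ad(\gamma)$ is a similarity of ratio $\kappa>1$.
Let $\Sigma$ be its unit sphere and put
\[
   \Psi(g,w):=\max_{v\in\Sigma}u(g\exp(wv)).
\]
This is a continuous psh function on $G\times\C$ that does not depend on $\operatorname{Re}w$.
Since $\Sigma=-\Sigma$, strict convexity gives $\Psi(e,is)\to\infty$ as $s\to\infty$.
From $\gamma\exp(wv)=\exp(w\Ad(\gamma)v)\gamma$ we get
\begin{equation}\label{scale}
   \Psi(g\gamma,w)=\Psi(g,\kappa w).
\end{equation}

Using products of one-parameter subgroups, choose holomorphic maps $c_1:\C^n\to G$ and $c_2:\C\to G$, where $n=\dim G$, such that $c_1(0)=c_2(0)=e$, $c_1$ is locally biholomorphic at $0$, and $c_2(1)=\gamma$.
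Put $c(z',z''):=c_1(z')c_2(z'')$ and
\[
   m(t,s):=\max\{\Psi(c(z),is) : \|z\|_\infty\le e^t\}.
\]
The function $(\tau,w)\mapsto\max_{\|z\|_\infty\le1}\Psi(c(e^\tau z),w)$ is psh and equals $m(\operatorname{Re}\tau,\operatorname{Im}w)$.
So $m$ is convex on $\R^2$.

The image $\omega$ of the closed unit polydisc under $c_1$ is a neighbourhood of $e$.
Hence there is $t_0<0$ with $c(z)\in\omega$ whenever $\|z\|_\infty\le e^{t_0}$.
On the other hand, $\omega\gamma$ lies in the image of the closed unit polydisc under $c$.
So (\ref{scale}) gives $m(t_0,\kappa s)\le m(0,s)$.
With $t_1:=-t_0/(\kappa-1)$, convexity yields
\[
   m(0,s)\le\kappa^{-1}m(t_0,\kappa s)+(1-\kappa^{-1})m(t_1,0)\le\kappa^{-1}m(0,s)+(1-\kappa^{-1})m(t_1,0).
\]
Thus $\Psi(e,is)\le m(0,s)\le m(t_1,0)$ for all $s$, which is a contradiction.
\qed

\subsection{Sufficiency of the conditions in Theorem \ref{crit}}

We need a known fact on distal linear groups, due to Conze and Guivarc'h \cite{CG74}, and we include its short proof.

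\begin{lemma}\label{distal}
Let $\Gamma\subset GL(W)$ act irreducibly on a finite dimensional real vector space $W$.
If all eigenvalues of all elements of $\Gamma$ have modulus one, then $\Gamma$ preserves an inner product.
\end{lemma}

\begin{proof}
The linear span of $\Gamma$ is an algebra with a faithful irreducible module, and so it is semisimple.
The radical of the form $\tr(ab)$ on this algebra is an ideal consisting of nilpotent elements, hence zero.
Choose a basis $\gamma_1,\dots,\gamma_d\in\Gamma$ of the algebra.
Since $|\tr(\gamma\gamma_j)|\le\dim W$ for all $\gamma\in\Gamma$, the group $\Gamma$ is bounded, and its closure is a compact group.
\end{proof}

Now let $L$ and $J$ satisfy (a)--(d).
Put $\mf a:=\mf l\cap i\mf l$ and $V:=\mf l/\mf a$.
By (b) we have $J=J^0L$, and $\mf j/\mf a$ is the complexification $V^\C$ of the real Lie algebra $V$.

\medskip\noindent
\emph{Step 1: A chain of ideals.}
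Refine the derived series of the radical of $V$ to a chain of $\Ad(L)$-invariant subspaces
\[
   0=V_0\subset V_1\subset\dots\subset V_m=\operatorname{rad}V
\]
with irreducible quotients $W_j:=V_j/V_{j-1}$.
The $V_j$ are ideals and the $W_j$ are abelian.
By Lemma \ref{distal}, each $W_j$ has an $L$-invariant inner product.
By (d), the operators $\ad\xi$ on the semisimple algebra $\mf k:=V/V_m$ have purely imaginary spectrum.
Its Killing form is thus negative semidefinite and non-degenerate, so $\mf k$ is a compact Lie algebra.

Let $\mf a_j\subset\mf j$ be the preimage of $V_j^\C$.
The corresponding connected subgroup $A_j$ is normal in $J$.
Put $L_j:=A_jL$, so that $L_0=L$, and put $L_{m+1}:=J$ and $\mf a_{m+1}:=\mf j$.

\medskip\noindent
\emph{Step 2: The quotients $L_j/L_{j-1}$.}
Recall that a connected normal Lie subgroup of a simply connected Lie group is closed and simply connected, with simply connected quotient.
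Let $Q$ be the simply connected group with Lie algebra $V^\C$, and $Q_j$ its connected subgroup with Lie algebra $V_j^\C$.
Since $A_0$ acts trivially on $J/L$, the transitive action of the universal covering of $J^0$ factors through $Q$.
Thus $J/L=Q/\Lambda$, where $\Lambda$ has Lie algebra $V$.
The group $\Lambda$ is connected because $J/L$ is simply connected.

Complex conjugation of $(V/V_j)^\C$ integrates to an involution of $Q/Q_j$.
The image of $\Lambda$ is the identity component of its fixed group, and is therefore closed.
So $Q_j\Lambda/\Lambda$ is closed in $J/L$, and its preimage $L_j$ is a closed subgroup of $J$.
Moreover, for $1\le j\le m$ the group $Q_j/Q_{j-1}$ is the vector group $W_j^\C$.
It meets the image of $\Lambda$ exactly in $W_j$, since this is the fixed set of the conjugation on $W_j^\C$.
Consequently
\[
   L_j/L_{j-1}\;\cong\;W_j^\C/W_j\;\cong\;W_j .
\]
On this space $\exp\zeta$, $\zeta\in\mf a_j$, acts as translation by the imaginary part of the class $[\zeta]\in W_j^\C$, and $L$ acts linearly through $\Ad$.
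So $L_j$ acts on $W_j$ by affine isometries, and $L_{j-1}$ is the stabilizer of $0$.
In the same way $J/L_m=K^\C/K$, where $K^\C=Q/Q_m$ is semisimple and $K$ is its compact real form with Lie algebra $\mf k$.

\medskip
By descending induction we shall construct smooth psh functions $u_j$ on $G$ such that
\begin{itemize}
\item[$(*_j)$] $u_j$ is right $L_j$-invariant and induces an exhaustion of $G/L_j$, and the kernel of $\Lev u_j$ is the left invariant distribution defined by $\mf a_j$.
\end{itemize}
Then, by (a), $u_0$ induces a psh exhaustion of $G/H$, and the proof is complete.
Any right $L_j$-invariant function has $\mf a_j$ in its Levi kernel, so only the opposite inclusion needs checking.
By (c), we can take for $u_{m+1}$ the lift of a smooth strictly psh exhaustion of $G/J$.

\medskip\noindent
\emph{Step 3: The semisimple quotient.}
The adjoint action of $J$ on $\mf j/\mf a_m=\mf k^\C$ defines a holomorphic vector bundle on the Stein manifold $G/J$, and this bundle is generated by finitely many sections.
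That is, there are holomorphic maps $\sigma_1,\dots,\sigma_d:G\to\mf k^\C$ whose values span $\mf k^\C$ at every point and which satisfy $\sigma_\nu(gy)=\Ad(y)^{-1}\sigma_\nu(g)$ for $y\in J$.
The group $L_m$ preserves the Hermitian norm on $\mf k^\C$ given by the Killing form of $\mf k$.
So $f:=\sum|\sigma_\nu|^2$ is psh and right $L_m$-invariant.
For $\zeta\in\mf j$ we have $\Lev f(\zeta)=\sum|[\zeta,\sigma_\nu]|^2$, which is positive unless $\zeta\in\mf a_m$.
Thus $u_m:=u_{m+1}+f$ has the required Levi kernel.

By the Cartan decomposition, the points of $J/L_m$ are represented by the elements $\exp(i\tilde\xi)$, where $\xi\mapsto\tilde\xi$ is a linear lift of $\mf k$ to $\mf l$.
For $g$ in a compact subset of $G$ there is $\varepsilon>0$ with
\[
   f(g\exp(i\tilde\xi))\ge\varepsilon\,\|e^{-i\ad\xi}\|^2 .
\]
The right side tends to infinity with $\xi$, because $i\ad\xi$ is Hermitian and traceless and $\ad$ is injective on $\mf k$.
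Hence $u_m$ induces an exhaustion of $G/L_m$, and $(*_m)$ holds.

\medskip\noindent
\emph{Step 4: The abelian quotients.}
Suppose $u_j$ is given, $1\le j\le m$.
The bundle $G/L_{j-1}\to G/L_j$ has affine fiber $W_j$, so it has a smooth section.
This is a smooth map $y:G\to W_j$ with $y(gl)=l^{-1}\cdot y(g)$ for $l\in L_j$.
In particular
\[
   y(g\exp(t\zeta))=y(g)-\operatorname{Im}[t\zeta]\qquad(\zeta\in\mf a_j,\ t\in\C).
\]
So for the left invariant holomorphic field $\zeta\in\mf a_j$ the function $\partial y(\zeta)$ is constant, and it is zero exactly when $\zeta\in\mf a_{j-1}$.
Applying $\bar\partial$, we see that $\mf a_j$ lies in the kernel of the $W_j$-valued Levi form $\Lev y$.
By $(*_j)$ there is therefore a smallest function $b\ge0$ on $G$ with
\[
   |\Lev y(v)|\le b\,\Lev u_j(v)\qquad\text{for all tangent vectors }v,
\]
and $b$ is continuous.
It is right $L_j$-invariant, since $L_j$ acts on $W_j$ by affine isometries.
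Thus $b$ is bounded on each sublevel set of $u_j$, and there is a smooth convex increasing function $\chi$ with $\chi'(u_j)\ge b+1$.

Let $\phi(y):=\sqrt{1+|y|^2}$.
This function has positive definite Hessian $(\phi_{\alpha\beta})$, and its gradient has norm at most one.
The function $u_{j-1}:=\chi(u_j)+\phi(y)$ is right $L_{j-1}$-invariant and satisfies
\[
   \Lev u_{j-1}(v)\;\ge\;\Lev u_j(v)+\sum_{\alpha,\beta}\phi_{\alpha\beta}(y)\,\partial y_\alpha(v)\,\overline{\partial y_\beta(v)} .
\]
So it is psh, with Levi kernel $\mf a_{j-1}$.
Finally, $|y(gl)|$ is the distance from $y(g)$ to the point $l\cdot0$ of $W_j=L_j/L_{j-1}$.
Hence $u_{j-1}$ induces an exhaustion of $G/L_{j-1}$.
This proves $(*_{j-1})$ and completes the proof of Theorem \ref{crit}.
\qed

\begin{cor}\label{converse}
Let $H\subset J$ be closed complex subgroups of a connected complex Lie group $G$.
Suppose that $G/J$ is Stein, that $J/H$ is pseudoconvex with $\Oo(J/H)=\C$, and that $J$ has finitely many components.
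Then $G/H$ is pseudoconvex.
\end{cor}

\begin{proof}
The manifold $J/H$ is connected, so $J^0$ acts transitively on it, and its holomorphic reduction is a point.
Let $L$ be the stabilizer in $J$ of the compact leaf $L_{x_0}\subset J/H$.
By \S\ref{necessity}, conditions (a) and (b) hold, and (d) holds for the elements of $L\cap J^0$.
This subgroup has finite index in $L$, so (d) holds for $L$.
Now apply Theorem \ref{crit}.
\end{proof}

\section{Two examples}

The first example is a variant of the solvmanifolds in \cite[\S4]{Loe85}.
It shows that neither condition (d) nor the finiteness assumption in Corollary \ref{converse} can be dropped.

\begin{example}\label{exunit}
Let $\theta>1$ be the real root of $t^3-t-1$ and $\theta'$ one of the other two roots.
Then $\Gamma:=\{(f(\theta'),f(\theta)):f\in\Z[t]\}$ is a lattice in $\C\times\R$.
Since $\Z[\theta]$ is dense in $\R$, the image of $\C\times\{0\}$ is dense in the torus $(\C\times\R)/\Gamma$.
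Hence $\Oo(\C^2/\Gamma)=\C$, and $(\operatorname{Im}z_2)^2$ is a psh exhaustion of $\C^2/\Gamma$.

Let $t\in\C$ act on $\C^2$ by $\operatorname{diag}(e^{t\log\theta'},e^{t\log\theta})$, for a fixed choice of $\log\theta'$.
As $\theta$ is a unit, $\Z$ preserves $\Gamma$.
Put $G:=\C\ltimes\C^2$, $H:=\Z\ltimes\Gamma$ and $J:=\Z\ltimes\C^2$.
Then $G/H\to G/J=\C^*$ is the holomorphic reduction, with Stein base and pseudoconvex fiber $\C^2/\Gamma$.

Suppose $G/H$ were pseudoconvex, and let $L$ be as in \S\ref{necessity}.
Then $L/H$ would be a compact subgroup of $\C^2/\Gamma$ containing the relatively compact entire curve given by $\C\times\{0\}$.
This forces $L=\Z\ltimes(\C\times\R)$.
These groups satisfy (a)--(c), but the generator of $\Z$ acts on $\mf l/(\mf l\cap i\mf l)=\R$ by $\theta$, contradicting (d).
So $G/H$ is not pseudoconvex.
\end{example}

The second example uses the classical device of combining a flat line bundle with a negative one.
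It shows that in Theorem \ref{main} the vector fields have to span at every point.

\begin{example}\label{exgeneric}
On an elliptic curve $T$, let $P$ be a non-torsion line bundle of degree zero and $A$ an ample line bundle.
Let $X$ be the total space of $P\oplus A^{-1}$, with fiber coordinates $(u,v)$, and let $D:=\{v=0\}$.
For a flat metric on $P$ and a negatively curved one on $A^{-1}$, the function $|u|^2+|v|^2$ is a smooth psh exhaustion of $X$.

Let $\mathcal E$ be the rank three bundle on $T$ whose local sections are the vector fields on $X$ invariant under the fiberwise action of $(\C^*)^2$.
Sections of $\mathcal E\otimes A^b$ and of $P\otimes A^b$, $b\ge0$, define holomorphic vector fields on $X$.
For large $b$ both bundles are globally generated, and then these fields span $TX$ on $X\setminus D$.

However, there is no holomorphic map $\pi:X\to Y$ to a Stein space with $\Oo(X)=\pi^*\Oo(Y)$.
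Indeed, $\Oo(D)=\C$ because $H^0(T,P^{-a})=0$ for $a>0$, so $\pi(D)$ would be a point $y$.
The functions on $Y$ whose germ lies in $\mf m_y^2$ form a subspace of finite codimension, and their pull backs vanish to second order along $D$.
But $\bigoplus_{a\ge0}H^0(T,P^{-a}\otimes A)$ is an infinite dimensional subspace of $\Oo(X)$ whose non-zero elements vanish exactly to first order along $D$.
\end{example}

\end{document}
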